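\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\title[Spectral invariance of reduced homeomorphisms]{A short proof of the spectral invariance of reduced symplectic homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that a symplectic homeomorphism of a torus leaves a standard coisotropic subtorus invariant. Humili\`ere, Leclercq and Seyfaddini showed that the homeomorphism it induces on the reduction preserves the spectral invariant $c_+$. Their argument rests on a new family of Lagrangian spectral invariants.

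We give a short proof which needs no Lagrangian Floer theory. The spectral invariant of a Hamiltonian on the reduction is the minimum of the spectral invariants of its extensions to the ambient manifold. We derive this from the monotonicity of $c_+$ and the Floer complex of a pendulum.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and main result}

By a symplectic homeomorphism of a closed symplectic manifold we mean a homeomorphism which can be uniformly approximated by symplectic diffeomorphisms. One would like to know which constructions of symplectic geometry remain available for such maps. This note is about symplectic reduction, where the question makes sense because of the following result.

\begin{theo}[\cite{HLS15}]\label{theo:leaves}
Suppose that a symplectic homeomorphism sends a smooth coisotropic submanifold $C$ onto a smooth submanifold $C'$. Then $C'$ is coisotropic, and the characteristic leaves of $C$ are sent onto those of $C'$.
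\end{theo}

A symplectic homeomorphism $\phi$ with $\phi(C)=C$ therefore induces a homeomorphism $\phi_R$ of the space of leaves $\cR$. The diffeomorphisms which approximate $\phi$ need not preserve $C$, so it is not clear that $\phi_R$ is symplectic in any sense. Opshtein asked whether it preserves capacities.

Several partial answers are known. If $\phi_R$ is smooth, it is symplectic \cite{BO,HLS16}. Non-squeezing results for $\phi_R$ are due to Buhovsky and Opshtein \cite{BO} for hypersurfaces, and to Opshtein \cite{Op} for certain coisotropic submanifolds of higher codimension. For subtori, Humili\`ere, Leclercq and Seyfaddini \cite{HLS16} obtained an exact invariance statement, which we now recall.

Let $\T=\R/\Z$, and let $c_+$ be Schwarz's spectral invariant \cite{Sch} for the fundamental class, with the conventions of \cite{HLS16} (see Section~\ref{sec:prelim}). A \emph{Hamiltonian} on a manifold $X$ is a continuous function on $[0,1]\times X$. Its composition with a map is taken in the space variable.

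\begin{theo}[\cite{HLS16}]\label{theo:main}
Equip $M=\T^{2k_1}\times\T^{2k_2}$ with the standard symplectic form, and let $C=\T^{2k_1}\times\T^{k_2}\times\{0\}^{k_2}$, whose reduction is $\cR=\T^{2k_1}$. If $\phi$ is a symplectic homeomorphism of $M$ with $\phi(C)=C$, then
$$c_+(H\circ\phi_R)=c_+(H)$$
for every Hamiltonian $H$ on $\cR$.
\end{theo}

The spectral capacity $c(U)$ of an open set $U$ is the supremum of $c_+(H)$ over the Hamiltonians with $\operatorname{supp}H_t\subset U$ for all $t$ (compare \cite{Vit}). Composition with $\phi_R$ is a bijection from the Hamiltonians supported in $\phi_R(U)$ to those supported in $U$, which gives the following.

\begin{corol}[\cite{HLS16}]
For every open set $U\subset\cR$, we have $c(\phi_R(U))=c(U)$.
\end{corol}

Our purpose is to give a short proof of Theorem~\ref{theo:main}. It uses no result of \cite{HLS16}, and Theorem~\ref{theo:leaves} serves only to define the map $\phi_R$ in the statement. The proof also applies when $\T^{2k_1}$ is replaced by any closed connected symplectic manifold $\cR$ which is \emph{aspherical}, meaning that $\omega$ and $c_1$ vanish on $\pi_2(\cR)$. We write it in that generality.

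\subsection{Main tool: a variational formula for $c_+$}

From now on $k=k_2$ and $M=\cR\times\T^{2k}$. Points of $M$ are written $(x,q,p)$, with $q,p\in\T^k$, and the form on $\T^{2k}$ is $\sum dq_i\wedge dp_i$. Thus $C=\{p=0\}$, and the reduction map $\pi\colon C\to\cR$ is $\pi(x,q,0)=x$. For a Hamiltonian $H$ on $\cR$, let $\cE(H)$ be the set of its \emph{extensions}, that is, of Hamiltonians $F$ on $M$ such that $F=H\circ\pi$ on $[0,1]\times C$.

\begin{prop}\label{prop:min}
For every Hamiltonian $H$ on $\cR$,
$$c_+(H)=\min_{F\in\cE(H)}c_+(F).$$
\end{prop}

The right-hand side involves only the map $\pi$ and the invariant $c_+$ of $M$. Since $\phi$ respects both, Theorem~\ref{theo:main} follows at once.

Here is the idea behind the proposition. Up to an error $\eps$, every extension lies above $H(t,x)+K(q,p)$, provided that $K$ is non-positive and falls steeply enough in the $p$ directions. We take for $K$ a pendulum Hamiltonian which is very steep in $p$ and very flat in $q$. All its contractible $1$-periodic orbits are then constant, and adding it to $H$ does not change $c_+$.

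\begin{remark}
The plan of proving one inequality between $c_+$ on $\cR$ and on $M$, and then exchanging $\phi$ and $\phi^{-1}$, comes from \cite{HLS16}. Such reduction inequalities go back to Viterbo \cite{Vit}. In \cite{HLS16} the inequality is reached by passing to graphs, constructing spectral invariants for a pair of Lagrangian tori, computing a pair-of-pants product, proving a triangle inequality, and running a deformation argument on the action spectrum. Our argument replaces all of these steps.

Comparison with split Hamiltonians is borrowed from Entov and Polterovich \cite{EP}, where it underlies the theorem that products of heavy sets are heavy. Lemma~\ref{lemma:stab} below is an instance of their product formula for spectral invariants, and we prove it directly. Borman \cite{Bor} has studied the related problem of reducing quasi-states along superheavy sets. Finally, the pendulum works because the universal cover of a thin neighbourhood of $\{p=0\}$ is symplectically large. Opshtein uses this fact in his short proof of non-squeezing \cite[Theorem 1]{Op}, which does not address spectral invariants.
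\end{remark}

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} lists the standard facts from Floer theory that we use. Section~\ref{sec:pendulum} treats the pendulum. Proposition~\ref{prop:min} and Theorem~\ref{theo:main} are proved in Section~\ref{sec:proof}.

\section{Preliminaries on Floer homology and $c_+$}\label{sec:prelim}

In this section $(X,\omega)$ is a closed connected aspherical symplectic manifold. Coefficients are in $\Z_2$, and Hamiltonian vector fields are defined by $\omega(X_{H_t},\cdot)=-dH_t$.

\subsection{The Floer complex}

We call a Hamiltonian $H$ \emph{non-degenerate} if it is smooth and $1$-periodic in time, and its contractible $1$-periodic orbits are non-degenerate. Non-contractible orbits play no role. The Floer complex $CF(H)$ is the vector space spanned by the contractible $1$-periodic orbits, graded by the Conley--Zehnder index. Its differential counts Floer cylinders of index one, for a regular time-dependent almost complex structure. We use three facts about it; see \cite{Fl,SZ,FHS}.

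\smallskip\noindent
\textbf{(F1) Homology.} The homology of $CF(H)$ in degree $j$ is isomorphic to $H_j(X;\Z_2)$.

\smallskip\noindent
\textbf{(F2) Grading.} Let $z$ be a critical point of a smooth autonomous Hamiltonian. Suppose that, in some symplectic basis of $T_zX$, the Hessian is an invertible matrix of norm less than $2\pi$. Then the constant orbit $z$ is non-degenerate, and its degree is the Morse index of $z$.

\smallskip\noindent
\textbf{(F3) Products.} For non-degenerate $H$ on $X$ and $K$ on $X'$, the Hamiltonian $(H\oplus K)_t(x,x')=H_t(x)+K_t(x')$ is non-degenerate. For a product of regular almost complex structures,
$$CF(H\oplus K)=CF(H)\otimes CF(K)$$
as graded complexes.

\smallskip
To see (F3), note that orbits and Floer cylinders in $X\times X'$ are pairs of orbits and of cylinders. The linearized operator is a direct sum, so it is onto and indices add. Regular cylinders have non-negative index, and those of index zero are stationary. Hence a cylinder of index one moves in exactly one factor, and the differential is $\partial\otimes1+1\otimes\partial$.

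\subsection{The spectral invariant}

The action of a contractible loop $\gamma$ bounding a disk $D$ is
$$\cA_H(\gamma)=\int_0^1H_t(\gamma(t))\,dt-\int_D\omega .$$
It is additive in products. For a non-zero chain $\xi\in CF(H)$, let $\cA_H(\xi)$ be the largest action of an orbit occurring in $\xi$. Call $\xi$ a \emph{fundamental cycle} if it is a cycle of degree $\dim X$ and not a boundary. By (F1), these are exactly the representatives of the class corresponding to $[X]$. So the invariant $c_+$ of \cite{Sch,HLS16} is
\begin{equation}\label{eq:def}
c_+(H)=\min\{\cA_H(\xi) : \xi \text{ is a fundamental cycle of } CF(H)\}.
\end{equation}
It does not depend on the almost complex structure, and it satisfies the following estimate \cite{Sch}.

\smallskip\noindent
\textbf{(F4) Monotonicity and continuity.}
$$c_+(H)-c_+(G)\leq\int_0^1\max_X\,(H_t-G_t)\,dt .$$

Non-degenerate Hamiltonians are dense among all Hamiltonians for the norm $\int_0^1\max_X|H_t|\,dt$. Thus $c_+$ extends uniquely to all Hamiltonians in such a way that (F4) still holds.

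\begin{lemma}\label{lemma:inv}
If $\phi$ is a symplectic homeomorphism of $X$, then $c_+(F\circ\phi)=c_+(F)$ for every Hamiltonian $F$ on $X$.
\end{lemma}

\begin{proof}
For non-degenerate $F$, a symplectic diffeomorphism $\psi$ transports orbits, almost complex structures and cylinders. It identifies $CF(F\circ\psi)$ with $CF(F)$, preserving degrees and actions, so $c_+(F\circ\psi)=c_+(F)$. By (F4) this holds for all $F$. If such maps $\psi_i$ converge uniformly to $\phi$, then $F\circ\psi_i$ converges uniformly to $F\circ\phi$, and we apply (F4) again.
\end{proof}

\section{Floer theory of the pendulum}\label{sec:pendulum}

Define $u\colon\T\to\R$ by $u(s)=(\cos2\pi s-1)/4\pi^2$. This function is non-positive and vanishes only at $0$. It satisfies $|u''|\leq1$, and its critical points are $0$ and $\frac12$, with $u''(0)=-1$ and $u''(\frac12)=1$. On $\T^{2k}$ consider
$$K_{a,b}(q,p)=a\sum_{i=1}^ku(q_i)+b\sum_{i=1}^ku(p_i),\qquad a,b>0,\quad ab<1 .$$
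Only the product $ab$ is constrained, so $b$ can be as large as we wish.

\begin{lemma}\label{lemma:pendulum}
The Hamiltonian $K_{a,b}$ is non-degenerate. Its Floer complex is spanned by its critical points, is graded by their Morse indices, and has zero differential.
\end{lemma}

\begin{proof}
Hamilton's equations are $\dot q_i=-b\,u'(p_i)$ and $\dot p_i=a\,u'(q_i)$. Along a contractible $1$-periodic orbit, $q_i$ and $p_i$ lift to $1$-periodic real functions, so each of $\dot q_i$ and $\dot p_i$ vanishes somewhere. Writing $\|\cdot\|$ for the supremum norm, we get
$$\|\dot q_i\|\leq\|\ddot q_i\|\leq b\,\|\dot p_i\|,\qquad \|\dot p_i\|\leq\|\ddot p_i\|\leq a\,\|\dot q_i\| .$$
Since $ab<1$, the orbit is constant. It is therefore one of the $2^{2k}$ critical points, which form the set $\{0,\frac12\}^{2k}$.

At a critical point the Hessian is diagonal, with entries $\pm a$ in the $q$ directions and $\pm b$ in the $p$ directions. Put $r=(b/a)^{1/4}$. In the symplectic basis formed by the vectors $r\,\partial_{q_i}$ and $r^{-1}\partial_{p_i}$, all the diagonal entries become $\pm\sqrt{ab}$. By (F2), the orbit is non-degenerate and its degree is its Morse index.

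Finally, $CF(K_{a,b})$ has dimension $2^{2k}$, and by (F1) so does its homology. Hence the differential vanishes.
\end{proof}

\begin{lemma}\label{lemma:stab}
For every Hamiltonian $H$ on $\cR$, we have $c_+(H\oplus K_{a,b})=c_+(H)$.
\end{lemma}

\begin{proof}
By (F4) we may assume that $H$ is non-degenerate. Write $K=K_{a,b}$. By (F3) and Lemma~\ref{lemma:pendulum}, we have a direct sum of complexes
$$CF(H\oplus K)=\bigoplus_{z\in\operatorname{Crit}K}CF(H)\otimes z .$$
The summand indexed by $z$ is a copy of $CF(H)$, with degrees shifted by the Morse index of $z$ and actions shifted by $K(z)$. The origin $o$ is the only critical point of index $2k$, and $K(o)=0$.

By (F1), $CF(H)$ has no homology above degree $\dim\cR$. So only the summand indexed by $o$ has homology in degree $\dim M=\dim\cR+2k$. It follows that a cycle $\xi=\sum_z\xi_z\otimes z$ of this degree is fundamental if and only if $\xi_o$ is fundamental in $CF(H)$. In that case
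$$\cA_{H\oplus K}(\xi)\geq\cA_H(\xi_o),$$
with equality when $\xi=\xi_o\otimes o$. Taking minima as in \eqref{eq:def} proves the lemma.
\end{proof}

\section{Proof of Theorem~\ref{theo:main}}\label{sec:proof}

\begin{proof}[Proof of Proposition~\ref{prop:min}]
Letting $a$ and $b$ tend to $0$ in Lemma~\ref{lemma:stab} gives $c_+(H\oplus0)=c_+(H)$. Since $H\oplus0\in\cE(H)$, it remains to show that $c_+(H)\leq c_+(F)$ for every $F\in\cE(H)$.

Fix $\eps>0$ and consider the compact set
$$Z=\{(t,x,q,p)\in[0,1]\times M : H(t,x)\geq F(t,x,q,p)+\eps\}.$$
Because $F$ is an extension of $H$, this set does not meet $\{p=0\}$. Thus $\sum u(p_i)$ is bounded above on $Z$ by a negative constant, and we can choose $b>0$ so large that $H+b\sum u(p_i)\leq F$ on $Z$. Now choose $0<a<1/b$. Then
$$H\oplus K_{a,b}\leq F+\eps\qquad\text{on }[0,1]\times M .$$
On $Z$ this follows from the choice of $b$ and from $u\leq0$. Outside $Z$ it follows from $K_{a,b}\leq0$. By Lemma~\ref{lemma:stab} and (F4),
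$$c_+(H)=c_+(H\oplus K_{a,b})\leq c_+(F)+\eps .$$
As $\eps$ is arbitrary, the proposition is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
We have $\phi(C)=C$ and, by the definition of $\phi_R$, $\pi\circ\phi=\phi_R\circ\pi$ on $C$. Hence $F\mapsto F\circ\phi$ is a bijection from $\cE(H)$ onto $\cE(H\circ\phi_R)$, with inverse $G\mapsto G\circ\phi^{-1}$. Proposition~\ref{prop:min} and Lemma~\ref{lemma:inv} now give
\[
c_+(H\circ\phi_R)=\min_{F\in\cE(H)}c_+(F\circ\phi)=\min_{F\in\cE(H)}c_+(F)=c_+(H).\qedhere
\]
\end{proof}

\end{document}
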